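\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{mydef}{Definition}
\newtheorem{myrem}{Remark}
\def\cF{\mathcal F}
\def\cP{\mathcal P}
\title{Variation of Morse integrals in a Bott-Chern class\\ and the CR Paneitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the first two variations of Demailly's signed Morse integrals inside a Bott-Chern class, without any K\"ahler or integrality assumption. The first variation gives a monotonicity formula. At a stationary form with regular degeneracy locus, this locus is foliated by three-dimensional manifolds. Where the leaves are strictly pseudoconvex, the second variation is their CR Paneitz operator. We deduce necessary conditions for equality in the holomorphic Morse inequalities, and a foliated version of Takeuchi's nonnegativity theorem.
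\end{abstract}

Throughout, $X$ is a connected complex manifold of dimension $n\geq2$, $\omega$ is a Hermitian metric, and $u$ is a smooth closed real $(1,1)$-form. We fix $0\leq q\leq n-1$ and put $d^c=\frac{i}{4\pi}(\bar\partial-\partial)$. If $X$ is not compact, variations have compact support, and Morse integrals are taken over a relatively compact open set containing that support.

\section{Introduction}

Wu \cite{Wu} defines Chern classes of coherent sheaves in rational Bott-Chern cohomology and proves a Riemann-Roch-Grothendieck formula for them. Such a formula computes alternating sums of all cohomology groups. To separate the degrees one uses the Morse integrals
$$M_q(u)=(-1)^q\int_{X(u,\leq q)}u^n ,$$
where $X(u,\leq q)$ is the set on which $u$ is nondegenerate with at most $q$ negative eigenvalues. If $X$ is compact and $u$ is the Chern form of a Hermitian holomorphic line bundle $A$, Demailly \cite{Dem85} proves
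\begin{equation}\label{morse}
\limsup_{k\to\infty}\frac{n!}{k^n}\sum_{j=0}^q(-1)^{q-j}h^j(X,A^k)\leq M_q(u).
\end{equation}
Unlike a Chern number, $M_q(u)$ depends on the representative of the Bott-Chern class. The problem of minimising it was raised in \cite{Dem10}.

The main open question here is the transcendental Morse conjecture \cite[Conjecture 10.1(i)]{BDPP}. It predicts that
\begin{equation}\label{conj}
-M_1(u)\leq\mathrm{Vol}(\{u\})
\end{equation}
for every $u$ on every compact $X$. Tosatti \cite{Tos} proved its weak form on K\"ahler manifolds. Liu, Ma, Marinescu and Qin \cite{LMMQ} proved \eqref{conj} on Moishezon manifolds, and on K\"ahler manifolds under a nonvanishing hypothesis.

This paper does not prove \eqref{conj} in general, and it falls well short of that goal. It describes how $M_q$ varies to second order, by arguments which hold on every complex manifold and for every real class.

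Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $u$ with respect to $\omega$. Put
$$\Delta=u^n/\omega^n,\qquad \rho=\lambda_{q+1},\qquad \Omega=\{\rho>0\},\qquad W=\{\rho=0\}.$$
We call $W$ the \emph{wall}. A point of $W$ is \emph{regular} if $u$ has corank one there, so that $\rho$ is smooth nearby, and $d\rho\neq0$. Let $\xi$ be a unit $(1,0)$-vector spanning the kernel of $u$ at such a point. The point is a \emph{fold} if $\xi\rho\neq0$.

The first result needs no assumption on the wall.

\begin{mythm}
There is a positive measure $\nu$ supported on $W$, whose support contains all folds, with the following property. If $a$ and $g$ are smooth, with compact support, and $g=(-1)^qa\Delta$ near $W$, then
$$\frac{d}{dt}\Big|_{t=0}M_q(u+t\,dd^cg)=-\int a\,d\nu .$$
In particular, let $X$ be compact and $u_t=u+dd^cf_t$. Then $M_q(u_t)$ is nonincreasing along every smooth solution of $\partial_tf_t=(-1)^qu_t^n/\omega^n$. The same holds for every smooth solution of $\partial_tf_t=\lambda_{q+1}(u_t)$ for which $u_t$ has corank one on its wall.
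\end{mythm}

We say that $u$ is \emph{stationary} if every point of $W$ is regular and none is a fold. In this case put $L=dd^c\rho(\xi,\bar\xi)$ on $W$.

\begin{mythm}
Let $u$ be stationary. Then the kernel of $u|_W$ defines a foliation $\cF$ of real dimension three, with invariant transverse measure $|u^{n-2}|$. Its leaves are strictly pseudoconvex CR manifolds where $L\neq0$. For every smooth $g$ with compact support,
$$M_q(u+t\,dd^cg)=M_q(u)+t^2Q(g)+O(t^3),$$
and $Q(g)$ depends only on $g|_W$. If $L\neq0$ on $W\cap\operatorname{supp}g$, then
$$Q(g)=\binom n2\cP(g),$$
where $\cP$ is the quadratic form of the CR Paneitz operator of the leaves, integrated against the transverse measure.
\end{mythm}

The form $\cP$ is recalled in Definition 1. The CR Paneitz operator is not nonnegative in general: Rossi's spheres are counterexamples \cite{CCY}. Takeuchi \cite{Tak} proved that it is nonnegative on embeddable compact CR three-manifolds. Theorem 2 gives a short proof of this for boundaries of domains in surfaces. The proof also applies to foliations whose leaves need not be compact.

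\begin{mythm}
Let $D\Subset X$ be a domain with smooth boundary. Let $\gamma$ be a closed semipositive $(1,1)$-form of constant rank $n-2$ near $\overline D$. Assume that the complex surfaces tangent to $\ker\gamma$ are transverse to $\partial D$, and that $D$ is strictly pseudoconvex along them. Let $\cF$ be the induced foliation of $\partial D$, with transverse measure $\gamma^{n-2}$. Then $\cP(g)\geq0$ for every smooth real function $g$ on $\partial D$.
\end{mythm}

For the Morse inequalities we obtain the following consequences.

\begin{mycor}
Let $X$ be compact and let $u$ be the Chern form of a Hermitian holomorphic line bundle $A$.
\begin{enumerate}
\item If $\nu\neq0$, for instance if $u$ has a fold, then \eqref{morse} is strict. If moreover $q=1$ and $M_1(u)\leq0$, then $A$ is big.
\item Among the metrics for which $\lambda_{q+1}$ takes both signs, those for which \eqref{morse} is strict contain a $C^\infty$-open dense set.
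\item If equality holds in \eqref{morse}, then $1_\Omega u^{n-1}$ is closed outside the irregular points of $W$. Moreover $\cP(g)\geq0$ whenever $g$ has compact support in the set of regular points where $L\neq0$.
\end{enumerate}
If $X$ is Moishezon and $q=1$, the conclusions of (3) also hold for every closed real $(1,1)$-form satisfying equality in \eqref{conj}.
\end{mycor}

Determinants restricted to matrices of a given index were used by \v Sver\'ak \cite{Sve} in the calculus of variations. The integration by parts behind Theorem 1 is modelled on Kato's inequality \cite{Kato}. The envelope argument in the proof of Theorem 3 is the standard way of bounding a volume by $M_0$; compare \cite{Dem10,KT}.

Section 2 computes the first variation and Section 3 determines its sign. Section 4 describes stationary walls. Section 5 computes the second variation. Section 6 proves Theorem 3 and Corollary 1.

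\section{First variation of the Morse integrals}

We write real $(1,1)$-forms as $B=\frac i{2\pi}\sum B_{j\bar k}\,dz_j\wedge d\bar z_k$. Put $\mu_j=\prod_{k\neq j}\lambda_k$ and $\mu=\mu_{q+1}$. In coordinates which are orthonormal and diagonalise $u$ at a given point,
\begin{equation}\label{trace}
n\,df\wedge d^cg\wedge u^{n-1}
=\sum_j\mu_j\,\mathrm{Re}\Big(\frac{\partial f}{\partial z_j}\frac{\partial g}{\partial\bar z_j}\Big)\,\omega^n .
\end{equation}
The set $\Omega$ differs from $X(u,\leq q)$ only at points where $u^n=0$. Hence
$$M_q(u)=(-1)^q\int_\Omega u^n=\int(-1)^q\mu\,\max(\rho,0)\,\omega^n .$$
Ordered eigenvalues are Lipschitz functions of a Hermitian matrix. The last integrand is therefore a locally Lipschitz function of $u(x)$.

\begin{mylem}
Let $g$ be smooth with compact support. Assume that $g$ vanishes on $W$, or that $W$ has measure zero. Then
$$\frac d{dt}\Big|_{t=0}M_q(u+t\,dd^cg)=(-1)^qn\int_\Omega dd^cg\wedge u^{n-1}.$$
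\end{mylem}

\begin{proof}
Fix $x\notin W$. For small $t$, the integrand at $x$ is $(-1)^q(u+t\,dd^cg)^n$ if $\rho(x)>0$, and it is zero if $\rho(x)<0$.

If a smooth function vanishes almost everywhere on $W$, its differential vanishes at the density points of $W$. Apply this to $g$ and then to its first derivatives. In both cases of the lemma we get $dd^cg=0$ almost everywhere on $W$. So $W$ contributes nothing.

The difference quotients are uniformly bounded by the Lipschitz property, and dominated convergence applies.
\end{proof}

\section{Positivity of the wall measure}

For a smooth function $a$ with compact support, define
$$\nu(a)=-n\int_\Omega dd^c(a\Delta)\wedge u^{n-1}.$$

\begin{myprop}
The distribution $\nu$ is a positive measure supported on $W$.
\end{myprop}

\begin{proof}
Let $E_\varepsilon=\{0<\rho<\varepsilon\}$ and $\chi_\varepsilon=\min(\max(\rho,0)/\varepsilon,1)$. The function $\chi_\varepsilon$ is locally Lipschitz and increases to $1_\Omega$ as $\varepsilon\to0$. Its differential is $\varepsilon^{-1}1_{E_\varepsilon}d\rho$ almost everywhere. Since $du=0$, Stokes' formula gives
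$$\nu(a)=\lim_{\varepsilon\to0}\frac n\varepsilon\int_{E_\varepsilon}d\rho\wedge d^c(a\Delta)\wedge u^{n-1}.$$

All estimates below are uniform on $\operatorname{supp}a$. On $E_\varepsilon$, both $\Delta$ and the $\mu_j$ with $j\neq q+1$ contain the factor $\rho$, so they are $O(\varepsilon)$. Almost everywhere, all the $\lambda_j$ are differentiable and $d\Delta=\sum\mu_j\,d\lambda_j$. Thus
$$d(a\Delta)=a\mu\,d\rho+O(\varepsilon).$$
Let $\xi$ be a unit eigenvector for $\rho$. By \eqref{trace},
\begin{equation}\label{key}
n\,d\rho\wedge d^c(a\Delta)\wedge u^{n-1}
=\big(a\mu^2|\xi\rho|^2+O(\varepsilon)\big)\,\omega^n
\quad\text{a.e. on }E_\varepsilon .
\end{equation}
After division by $\varepsilon$, the error contributes at most a constant times the volume of $E_\varepsilon\cap\operatorname{supp}a$. This volume tends to zero, because the sets $E_\varepsilon$ decrease to the empty set. Hence $\nu(a)\geq0$ when $a\geq0$.

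If $a$ vanishes near $W$, then $E_\varepsilon$ misses $\operatorname{supp}a$ for small $\varepsilon$, so $\nu(a)=0$.
\end{proof}

Let $\Phi$ be a continuous top-degree form whose compact support meets $W$ only at regular points. We write
$$\int\delta(\rho)\,\Phi=\lim_{\varepsilon\to0}\frac1\varepsilon\int_{E_\varepsilon}\Phi .$$
For a smooth $(2n-1)$-form $\kappa$ with such support, Stokes' formula reads
\begin{equation}\label{stokes}
\int_\Omega d\kappa=-\int\delta(\rho)\,d\rho\wedge\kappa .
\end{equation}
At a regular point $(-1)^q\mu>0$. Near such a point, \eqref{key} gives
\begin{equation}\label{density}
\nu=\mu^2|\xi\rho|^2\,\delta(\rho)\,\omega^n .
\end{equation}

\begin{proof}[Proof of Theorem 1]
By \eqref{density}, every fold lies in the support of $\nu$.

The function $g$ vanishes on $W$, so Lemma 1 applies. The difference $g_0=g-(-1)^qa\Delta$ vanishes near $W$, which contains $\partial\Omega$. Hence $1_\Omega g_0$ is smooth with compact support, and $\int_\Omega dd^cg_0\wedge u^{n-1}=0$. The derivative in Lemma 1 is therefore $-\nu(a)$.

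For a smooth family we have $u_{t+s}=u_t+s\,dd^c\partial_tf_t+O(s^2)$. By the Lipschitz property, the derivative of $M_q(u_t)$ is the directional derivative just computed. For the first equation take $a=1$. For the second, $\rho=(-1)^q\Delta/|\mu|$ near the wall, and we take $a\geq0$ equal to $1/|\mu|$ there.
\end{proof}

\section{Geometry of a stationary wall}

In this section every point of $W$ is assumed regular.

\begin{myprop}
The following conditions are equivalent.
\begin{enumerate}
\item The first variation of $M_q$ at $u$ vanishes in every direction $dd^cg$.
\item The form $u$ is stationary.
\item The current $1_\Omega u^{n-1}$ is closed.
\end{enumerate}
\end{myprop}

\begin{proof}
Theorem 1 shows that (1) implies (2). We have
$$d(1_\Omega u^{n-1})=\delta(\rho)\,d\rho\wedge u^{n-1}.$$
Choose diagonalising coordinates at a point of $W$ with $\xi=\partial/\partial z_1$. Then $u^{n-1}$ is a nonzero multiple of $\prod_{j\geq2}dz_j\wedge d\bar z_j$. So $d\rho\wedge u^{n-1}=0$ exactly when $\xi\rho=0$. Thus (2) and (3) are equivalent. Finally (3) implies (1) by Lemma 1.
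\end{proof}

From now on $u$ is stationary. At $x\in W$, choose holomorphic coordinates which are orthonormal at $x$, with $u(x)=\mathrm{diag}(0,l_2,\dots,l_n)$. Subscripts on $\rho$ denote partial derivatives. Then $\rho_1(x)=0$, $L(x)=\rho_{1\bar1}(x)$ and $\mu(x)=l_2\cdots l_n$.

The next identity produces the cancellation in the second variation.

\begin{mylem}
At $x$ we have $L=\sum_{j\geq2}|\rho_j|^2/l_j$. Consequently, for every real $(1,1)$-form $B$,
\begin{equation}\label{mixed}
n(n-1)\,d\rho\wedge d^c\rho\wedge B\wedge u^{n-2}=\mu\,L\,B(\xi,\bar\xi)\,\omega^n
\quad\text{on }W .
\end{equation}
\end{mylem}

\begin{proof}
Extend $\xi$ to a smooth unit eigenvector field for $\rho$ near $x$, with $\xi(x)=\partial/\partial z_1$. Differentiate $\rho=u(\xi,\bar\xi)$. Since $\xi(x)$ lies in the kernel of $u$, we get $\rho_j=\partial_ju_{1\bar1}$ at $x$.

Along $W$ we have the two identities
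$$\sum_ku_{j\bar k}\overline{\xi^k}=0,\qquad \sum_k\rho_{\bar k}\overline{\xi^k}=0 .$$
The vector $\xi$ is tangent to $W$, so we may differentiate them along $\xi$. At $x$ this gives
$$\partial_1u_{j\bar1}+l_j\,\partial_1\overline{\xi^j}=0\quad(j\geq2),\qquad
L+\sum_{j\geq2}\rho_{\bar j}\,\partial_1\overline{\xi^j}=0 .$$
Since $u$ is closed, $\partial_1u_{j\bar1}=\partial_ju_{1\bar1}=\rho_j$. The first assertion follows.

The left side of \eqref{mixed} is $\omega^n$ times the coefficient of $st$ in
$$\det\big(u_{j\bar k}+s\rho_j\rho_{\bar k}+tB_{j\bar k}\big).$$
The first row and column of $(u_{j\bar k}+s\rho_j\rho_{\bar k})$ vanish. So this coefficient is $B_{1\bar1}\,\mu\sum_{j\geq2}|\rho_j|^2/l_j$.
\end{proof}

\begin{mylem}
The kernel of $u|_W$ is an integrable distribution of rank three. Where $L\neq0$, its leaves are strictly pseudoconvex CR manifolds, with contact form $\theta=d^c\rho$.
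\end{mylem}

\begin{proof}
Let $E\subset T_xW$ be the real plane underlying $\mathbb C\xi$. The form $u$ is symplectic on $T_xX/E$. Its restriction to the hyperplane $T_xW/E$ has a one-dimensional kernel. This kernel is spanned by the real vector $\tau$ with components
$$\tau^1=0,\qquad \tau^j=-2\pi i\,\rho_{\bar j}/l_j\quad(j\geq2),$$
which satisfies $\iota_\tau u=d\rho$. Hence $\ker(u|_W)=E\oplus\mathbb R\tau$ has constant rank three. It is integrable because $u$ is closed.

By Lemma 2, $\theta(\tau)=-L$. So if $L\neq0$, the vector $J\tau$ is not tangent to $W$. The complex tangent space of the leaf is then $E$, which is the kernel of $\theta$ on the leaf. The Levi form is $d\theta(\xi,\bar\xi)=L\neq0$.
\end{proof}

The closed form $u^{n-2}|_W$ has top transverse degree and vanishes nowhere. It defines an invariant transverse measure. For a $3$-form $\kappa$ with compact support in $\{L\neq0\}$, put
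\begin{equation}\label{leaf}
\int_\cF\kappa=(-1)^q\int\delta(\rho)\,d\rho\wedge\kappa\wedge u^{n-2}.
\end{equation}
By \eqref{mixed}, the form $\theta\wedge d\theta$ has the positive density $|\mu|L^2/(n(n-1))$ in \eqref{leaf}. Thus \eqref{leaf} is the integral of $\kappa$ along the leaves, oriented by $\theta\wedge d\theta$, against $|u^{n-2}|$.

\section{Second variation and the CR Paneitz operator}

Let $F$ be a strictly pseudoconvex CR three-manifold with contact distribution $E$. For a real function $g$ on $F$, the restriction of $d^cg$ to $E$ is intrinsically defined. It has a unique extension to a $1$-form $d^c_{CR}g$ whose differential vanishes on $E$. Indeed, adding $h\theta$ to an extension changes its differential on $E$ by $h\,d\theta$.

Up to a positive constant, $-\int_Fd^c_{CR}g\wedge d\,d^c_{CR}g$ is the quadratic form of the CR Paneitz operator; see \cite{Tak}. We use this expression as the definition.

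\begin{mydef}
For a foliation $\cF$ by strictly pseudoconvex CR three-manifolds with an invariant transverse measure, the Paneitz form is
$$\cP(g)=-\int_\cF d^c_{CR}g\wedge d\,d^c_{CR}g .$$
\end{mydef}

\begin{proof}[Proof of Theorem 2]
The statements on the foliation were proved in Section 4. Put $B=dd^cg$, $b=B(\xi,\bar\xi)$, $u_t=u+tB$ and $\rho_t=\lambda_{q+1}(u_t)$. Write
$$M_q(u_t)=(-1)^q\int_\Omega u_t^n+R(t),\qquad
R(t)=(-1)^q\int\big(1_{\{\rho_t>0\}}-1_{\{\rho>0\}}\big)\,u_t^n .$$
The first term is a polynomial in $t$. Its linear coefficient vanishes by Proposition 2.

The integrand of $R(t)$ is supported within distance $O(t)$ of $W$. There $\rho_t$ is smooth in $(x,t)$, and
$$\rho_t=\rho+tb+O(t^2),\qquad (-1)^qu_t^n=\big(|\mu|+O(t)\big)\,\rho_t\,\omega^n .$$
Use $s=\rho$ as a coordinate transverse to $W$. On each transversal, $\rho_t$ vanishes at $s_t=-tb+O(t^2)$. The integrand is $|\mu|\,|s-s_t|\,(1+O(t))\,\omega^n$ between $0$ and $s_t$, and it is zero elsewhere. Integrating in $s$ gives the expansion in the theorem, with
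\begin{equation}\label{Q}
Q(g)=(-1)^q\binom n2\int_\Omega B^2\wedge u^{n-2}
+\frac12\int\delta(\rho)\,|\mu|\,b^2\,\omega^n .
\end{equation}

We now show that $Q(g)$ depends only on $g|_W$. Adding to $g$ a function which vanishes near $W$ changes neither term of \eqref{Q}, by Stokes' formula. It remains to add $G=\rho h$, where $h$ has compact support near $W$. On $W$ we have $d^cG=h\,d^c\rho$. We also have $dd^cG(\xi,\bar\xi)=hL$, because $\xi\rho=0$. So the second term of \eqref{Q} changes by
$$\frac12\int\delta(\rho)\,|\mu|\,\big((b+hL)^2-b^2\big)\,\omega^n .$$
By \eqref{stokes} and \eqref{mixed}, the first term changes by
\begin{align*}
(-1)^q&\binom n2\int_\Omega dd^cG\wedge(2B+dd^cG)\wedge u^{n-2}\\
&=-(-1)^q\binom n2\int\delta(\rho)\,h\,d\rho\wedge d^c\rho\wedge(2B+dd^cG)\wedge u^{n-2}\\
&=-\frac12\int\delta(\rho)\,|\mu|\,hL\,(2b+hL)\,\omega^n .
\end{align*}
The two changes cancel.

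Finally suppose that $L\neq0$ on $W\cap\operatorname{supp}g$. Taking $h=-b/L$ on $W$, we may assume that $b=0$ on $W$. Then $dd^cg$ vanishes on $E$, so $d^cg$ restricts to $d^c_{CR}g$ on each leaf. The second term of \eqref{Q} is zero. By \eqref{stokes} and \eqref{leaf},
$$Q(g)=-(-1)^q\binom n2\int\delta(\rho)\,d\rho\wedge d^cg\wedge dd^cg\wedge u^{n-2}=\binom n2\cP(g).\qedhere$$
\end{proof}

\section{Applications}

We first recall a standard estimate for envelopes.

\begin{mylem}
Let $\gamma$ be a smooth closed real $(1,1)$-form and $f$ a smooth function on a complex manifold. Let $\varphi$ be the upper envelope of the $\gamma$-plurisubharmonic functions lying below $f$. Assume that $\varphi$ is locally bounded, and put $v=\gamma+dd^cf$. Then
$$(\gamma+dd^c\varphi)^n\leq1_{X(v,\leq0)}\,v^n .$$
\end{mylem}

\begin{proof}
The function $\varphi$ is $\gamma$-plurisubharmonic. Its Monge-Amp\`ere measure vanishes on $\{\varphi<f\}$, by Bedford-Taylor balayage \cite{BT}. At a point where $\varphi=f$, the function $f$ touches $\varphi$ from above, so $v\geq0$ there.

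Fix a chart and $\varepsilon>0$. Near a contact point, let $p$ be a potential of $\gamma+\varepsilon\,dd^c|z|^2$. On a small ball, both $p+\varphi$ and $p+f$ are plurisubharmonic. For bounded plurisubharmonic functions one has Demailly's inequality
$$(dd^c\max(\psi_1,\psi_2))^n\geq1_{\{\psi_1\geq\psi_2\}}(dd^c\psi_1)^n .$$
Applying it with $\psi_1=p+\varphi$ and $\psi_2=p+f$ gives
$$1_{\{\varphi=f\}}(\gamma+dd^c\varphi)^n\leq1_{\{\varphi=f\}}(v+\varepsilon\,dd^c|z|^2)^n .$$
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $r$ be a smooth defining function, with $D=\{r<0\}$. We take $q=0$.

Consider $\gamma+dd^c(r^2)=\gamma+2\,dr\wedge d^cr+2r\,dd^cr$. By transversality, this form is semipositive of corank one on $\partial D$. Its kernel is $\mathbb C\xi=\ker\gamma\cap\ker\partial r$. Its smallest eigenvalue $\rho$ satisfies
$$d\rho=2\,dd^cr(\xi,\bar\xi)\,dr\quad\text{on }\partial D,$$
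and $dd^cr(\xi,\bar\xi)>0$ by hypothesis. So on a small collar $\{|r|<2c\}$ the form is stationary, with wall $\partial D$ and $L>0$. It is positive definite for $0<r<2c$. Its restriction to $\partial D$ is that of $\gamma$. The foliation and the transverse measure are therefore those of the theorem.

Shrink $c$ so that $dd^cr$ is positive on $\ker\gamma\cap\ker\partial r$ in the collar, and so that $-2c<r<0$ only occurs there. Choose a smooth function $\chi\geq0$ such that
$$\chi(s)=s^2\ \text{ for }s\geq-c,\qquad \chi'\leq0\ \text{ for }s\leq0,\qquad \chi\text{ is constant for }s\leq-2c .$$
Put $u=\gamma+dd^c\chi(r)$ on $U=\{r<c\}$. At each point of $D$, the form $u$ is nonpositive on the nonzero space $\ker\gamma\cap\ker\partial r$. Hence $u$ is positive definite exactly on $\{0<r<c\}$. We take Morse integrals over $U'=\{r<7c/8\}$.

Extend $g$ to a smooth function supported in $\{|r|<c/3\}$. Let $\varphi_t$ be the envelope of Lemma 4 on $U$ for $f_t=\chi(r)+tg$. Write $r_+=\max(r,0)$. The function $r_+^2$ is $C^{1,1}$ and $\gamma$-plurisubharmonic on $U$.

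Choose a cutoff $0\leq\beta\leq1$ equal to $1$ on $\{r\leq c/2\}$ and to $0$ on $\{r\geq3c/4\}$. Since $u>0$ on $\{c/2\leq r\leq3c/4\}$, the function
$$r_+^2-|t|\,\|g\|_\infty\,\beta$$
is $\gamma$-plurisubharmonic for small $t$. It lies below $f_t$. So $\varphi_t$ is bounded, and $\varphi_t=r^2$ on $\{r\geq3c/4\}$.

Stokes' formula, the identity $\gamma^n=0$ and Lemma 4 now give
$$M_0(u)=\int_{U'}(\gamma+dd^cr_+^2)^n=\int_{U'}(\gamma+dd^c\varphi_t)^n\leq M_0(u+t\,dd^cg).$$
Theorem 2, applied on $\{|r|<c/2\}$, yields $\cP(g)\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Every form $u+dd^cg$ is the Chern form of a metric on $A$. The left side of \eqref{morse} does not depend on the metric.

(1) Choose $a\geq0$ with $\nu(a)>0$. Theorem 1 gives a Chern form $u'$ with $M_q(u')<M_q(u)$, so \eqref{morse} is strict for $u$. If $q=1$ and $M_1(u)\leq0$, then $M_1(u')<0$. In that case \eqref{morse} gives $h^0(X,A^k)\geq ck^n$ for some $c>0$ and all large $k$.

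(2) Having a fold is an open condition, by the implicit function theorem. It remains to prove that it is dense.

Work in the space of $3$-jets of potentials $f$. The condition that $u+dd^cf$ has corank at least two defines a finite union of submanifolds of real codimension at least four. Next consider the condition that the corank is one, $\rho=0$ and $\xi\rho=0$. It has codimension three, because
$$\xi\rho=\sum\xi^i\xi^j\overline{\xi^k}\,\partial_i(u+dd^cf)_{j\bar k}$$
takes arbitrary complex values as the third derivatives of $f$ vary.

By Thom's jet transversality theorem, for a dense set of $f$ these conditions define a finite union of submanifolds of $X$ of codimension at least three. A generic path from $\{\rho>0\}$ to $\{\rho<0\}$ avoids them. It therefore meets $W$ at a fold.

(3) If equality holds, then $u$ minimises $M_q$ in its class. By Theorem 1 it has no folds. It is thus stationary on the open set obtained from $X$ by removing the irregular points of $W$. Apply Proposition 2 and Theorem 2 on that set.

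For the last assertion we use \cite[Theorem 0.4]{LMMQ}. It states that \eqref{conj} holds for every smooth closed real $(1,1)$-form on a Moishezon manifold. A form satisfying equality therefore minimises $M_1$, and the proof of (3) applies.
\end{proof}

\begin{myrem}{\rm
Equality in \eqref{morse} does occur with a nonempty wall. Let $X$ be the blow-up of $\mathbb P^2$ at the origin of $\mathbb C^2$. Let $H$ be the pull-back of a line and $E$ the exceptional curve. For positive integers $a,b$, the form
$$u=(a+b)\,dd^c\log(1+|z|^2)-b\,dd^c\log|z|^2$$
extends smoothly to $X$ and represents $aH+bE$.

Write $u=dd^cF(s)$ with $s=\log|z|^2$. Then $F''>0$, and $F'$ increases from $-b$ to $a$. For $q=0$, the wall is the sphere $\{F'=0\}$, and
$$M_0(u)=\int_{\{F'>0\}}2F'F''\,ds=a^2 .$$
This is the volume of $aH+bE$. The kernel of $u$ on the sphere is its complex tangent line, as Corollary 1 requires.
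}\end{myrem}

\begin{myrem}{\rm
Theorem 1 does not assert that the evolution equations have smooth solutions. The equation $\partial_tf=\lambda_{q+1}(u+dd^cf)$ is degenerate parabolic, and for $0<q<n-1$ it is neither concave nor convex. I do not know whether the monotonicity holds for its weak solutions. An approach to \eqref{conj} by deformation would need such a statement, together with control of the limit of the flow.
}\end{myrem}

\end{document}
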